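\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{exam}{Example}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\Pic}{\Pi_{\mathfrak{c}}}
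\newcommand{\Tc}{\mathcal{T}_{\mathfrak{c}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of duality for\\ causal distributionally robust optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jiang's dynamic duality formula for distributionally robust optimization with a causal transport penalty, in both discrete and continuous time.
The penalty is dualized by separating two convex sets in the plane.
The dual function is then evaluated directly under an arbitrary causal coupling, by a chain of inequalities in discrete time and by completing a square in continuous time.
No minimax lemma, auxiliary control problem, gluing lemma or denseness theorem is needed, and the assumptions of strong well-posedness and non-atomicity disappear.
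We also show by examples that the original statements fail in some degenerate or non-integrable cases, and we prove them in a corrected form.
\end{abstract}

\section{Introduction}
\citet{knight} distinguished risk, which comes with known odds, from uncertainty, which does not.
Distributionally robust optimization (DRO) puts a price on the latter.
A payoff is evaluated under every conceivable model, and each model is charged for its distance to a reference.
When the models describe stochastic processes, it is natural to allow only perturbations that do not look into the future.
This leads to the value
\begin{equation*}
V=\sup_{\nu\in\scrP(\cX)}\{E_\nu[f]-L(\Tc(\mu,\nu))\},
\end{equation*}
where \(\mu\) is the reference law on a path space \(\cX\), \(L\) is a convex penalty, and \(\Tc\) is the optimal causal transport cost associated with a cost function \(c\).
The main result of \citet[Theorems 4.2 and 5.1]{jiang} is the formula
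\begin{equation}\label{eqn-dual}
V=\inf_{\lambda\geq0}\{L^*(\lambda)+U(\lambda)\},
\end{equation}
in which \(U\) is computed by a backward recursion in discrete time, and from a path-dependent Hamilton--Jacobi--Bellman (HJB) equation in continuous time.

The proof in \citet{jiang} has three parts, and we shorten each of them.
\begin{enumerate}[label=(\arabic*)]
\item \emph{The penalty.}
The original argument treats hard constraints by biconjugation, passes to a general \(L\) through a minimax lemma proved with subdifferentials, and obtains dual attainment separately.
We get all three from one separating line in \(\bbR^2\).
\item \emph{Discrete time.}
The original argument uses the description of causal couplings by successive kernels \citep{bblz}, a recursion over sets of measures, and an interchangeability lemma.
We work on paths only, and write down \(N+1\) inequalities which an almost optimal selection turns into almost equalities.
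\item \emph{Continuous time.}
The original argument solves an auxiliary control problem in the Brownian filtration by a verification theorem.
It returns to couplings through a bi-causality theorem \citep{contlim}, a gluing lemma \citep{ep}, and the denseness of adapted maps among causal couplings \citep{bl}.
We apply It\^o's formula once, under the coupling itself.
As a result, the reference model need not be a strong solution and may have atoms.
\end{enumerate}

Read literally, the statements in \citet{jiang} are false in three situations, and ours are adjusted accordingly.
First, the discrete-time formula can fail for a ball of radius zero (Remark~\ref{rmk-zero}), so we exclude this penalty in discrete time.
Second, the recursion can be misled by a history all of whose continuations have infinite expected cost or loss (Example~\ref{exam-disc}).
Theorem~\ref{thm-disc} leaves such histories out, and then holds with no further assumption on \(\mu\), \(f\) or \(c\).
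It gives the original recursion verbatim for the usual costs, such as \(c=d^p\) with \(\mu\) of finite \(p\)-th moment (Corollary~\ref{cor-disc}).
Third, a classical solution of the HJB equation need not be the value function (Example~\ref{exam-cont}).
We ask that it grow at most quadratically and that \(\mu\) have a second moment, and we show that neither condition can be dropped.

\subsection{Related literature}
Duality for static transport-based DRO was developed by \citet{ek}, \citet{bm} and \citet{gk}, and for convex penalties by \citet{bdt}.
The shortest static proof we know is that of \citet{zyg}.
It applies the Legendre transform twice in the radius, and the first part of the proof in \citet{jiang} follows the same route.
We keep their division of the problem into a convex step and an evaluation of \(U\).
The same division is used by \citet{chenroth} for conditional moment constraints.
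In the dynamic setting, \citet{han} dualizes causality by test functions, and \citet{gah} obtain a recursion when the reference model is a scenario tree.
We are not aware of a proof of \eqref{eqn-dual} in the generality of \citet{jiang} other than the original one.

The formula, the HJB equation and the optimal feedback below are taken from \citet{jiang}, and our tools are classical.
The separation argument is the textbook proof of the Lagrange multiplier rule \citep[Section 8.3]{luenberger}.
Backward induction with almost optimal selections is the method of \citet[Chapter 8]{bs}.
The fact that causal couplings preserve martingales is hypothesis (H) of \citet{by}; its role in causal transport is explained in \citet{lassalle} and \citet{abz}.
Completing the square is the usual verification argument for quadratic control costs, see \citet{fs}.
Our contribution is to show that these tools suffice, and to supply the corrections above.
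The comparison with bi-causal penalties and the extensions to expected shortfall and optimal stopping in \citet{jiang} are separate results, which we do not revisit.

\subsection{Outline}
Section~\ref{sec-pre} fixes notation and states the standard facts we use.
Section~\ref{sec-dual} dualizes the penalty.
Sections~\ref{sec-disc} and~\ref{sec-cont} compute \(U\) in discrete and in continuous time, and are independent of each other.

\section{Preliminaries}\label{sec-pre}
We write \(\bbR^*=\bbR\cup\{+\infty\}\) and \(f^-=\max\{-f,0\}\), and denote by \(\scrP(\cX)\) the Borel probability measures on a Polish space \(\cX\).
Measures are identified with their completions.
As in \citet{jiang}, we set \(\infty-\infty=-\infty\), also in the definition of integrals.
The conjugate of \(L\) is \(L^*(\lambda)=\sup_{\delta\in\bbR}\{\lambda\delta-L(\delta)\}\).

\subsection{Causal optimal transport}
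The path space \(\cX\) is either a product \(\cX_0\times\dots\times\cX_N\) of Polish spaces, or the space \(C_0([0,T];\bbR^d)\) of continuous paths starting from \(0\).
Its canonical filtration is \((\cF_t)\).
On \(\cX\times\cX\) we denote the coordinates by \((X,Y)\) and put \(\cG_t=\cF_t\otimes\cF_t\).

\begin{defn}
A coupling \(\pi(\mathrm{d}x,\mathrm{d}y)=\mu(\mathrm{d}x)\pi_x(\mathrm{d}y)\) is \emph{causal} if, for all \(t\) and \(B\in\cF_t\), the map \(x\mapsto\pi_x(B)\) agrees \(\mu\)-a.e.\ with an \(\cF_t\)-measurable function.
The set of these couplings is \(\Pic(\mu,*)\), those with second marginal \(\nu\) form \(\Pic(\mu,\nu)\), and
\(\Tc(\mu,\nu)=\inf_{\pi\in\Pic(\mu,\nu)}E_\pi[c(X,Y)]\).
\end{defn}

The condition is linear in the kernel \(\pi_x\), so \(\Pic(\mu,*)\) is convex.
It contains \((\mathrm{Id},\Phi)_\#\mu\) for every adapted Borel map \(\Phi:\cX\to\cX\), because then \(\pi_x(B)=\one_B(\Phi(x))\).
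The only other property we need is that, for causal \(\pi\) and bounded measurable \(\xi\),
\begin{equation}\label{eqn-H}
E_\pi[\xi(X)\mid\cG_t]=E_\mu[\xi\mid\cF_t](X).
\end{equation}
Indeed, for \(A,B\in\cF_t\) we have \(E_\pi[\xi(X)\one_{A\times B}]=\int\xi(x)\one_A(x)\pi_x(B)\,\mu(\mathrm{d}x)\), and by causality this integral does not change when \(\xi\) is replaced by \(E_\mu[\xi\mid\cF_t]\).

\subsection{Semi-analytic functions}
A function \(\varphi\) from a Polish space to \([-\infty,\infty]\) is \emph{upper semi-analytic} (u.s.a.) if all the sets \(\{\varphi>r\}\) are analytic.
Such functions are universally measurable.
They are stable under sums, positive multiples, countable suprema and infima, and composition with Borel maps \citep[Lemma 7.30]{bs}.
We use the following facts from \citet[Propositions 7.47, 7.48 and 7.50]{bs}.
In the last one, the selection has been modified on a null set to make it Borel.

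\begin{prop}\label{prop-usa}
Let \(\cZ\) and \(\cY\) be Polish spaces, and let \(\varphi\) be u.s.a.\ on \(\cZ\times\cY\).
\begin{enumerate}[label=(\roman*)]
\item The function \(z\mapsto\sup_y\varphi(z,y)\) is u.s.a., and so is \(z\mapsto\int\varphi(z,y)\,q_z(\mathrm{d}y)\) for any Borel probability kernel \(q\).
\item If \(\varphi\) is bounded above, \(\rho\in\scrP(\cZ)\) and \(\varepsilon>0\), then there is a Borel map \(s:\cZ\to\cY\) with \(\varphi(z,s(z))\geq\sup_y\varphi(z,y)-\varepsilon\) for \(\rho\)-a.e.\ \(z\).
\end{enumerate}
\end{prop}

\subsection{Horizontal and vertical derivatives}
Let \(F(t,z)\) be a functional of \(t\in[0,T]\) and of a c\`adl\`ag path \(z\), and suppose that it is non-anticipative, that is, \(F(t,z)=F(t,z(\cdot\wedge t))\).
The horizontal derivative \(\cD F(t,z)\) is the right derivative at \(0\) of \(r\mapsto F(t+r,z(\cdot\wedge t))\).
The vertical derivative \(\nabla F(t,z)\) is the gradient at \(0\) of \(e\mapsto F(t,z+e\one_{[t,T]})\).
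We write \(F\in C_b^{1,2}\) if \(F\), \(\cD F\), \(\nabla F\) and \(\nabla^2F\) exist and satisfy two conditions.
All four are continuous along sequences with \(t_k\leq t\), \(t_k\to t\) and \(\|z_k(\cdot\wedge t_k)-z(\cdot\wedge t)\|_\infty\to0\).
The three derivatives are bounded on bounded sets of paths, uniformly in \(t\leq t_0\), for each \(t_0<T\).

For such \(F\), any continuous semimartingale \(Z\) and any \(t<T\), the functional It\^o formula \citep{dupire,cf,bcc} states that
\begin{equation}\label{eqn-ito}
F(t,Z)=F(0,Z)+\int_0^t\cD F(s,Z)\md s+\int_0^t\nabla F(s,Z)\cdot\mathrm{d}Z(s)+\frac12\int_0^t\tr\bigl(\nabla^2F(s,Z)\md\langle Z\rangle(s)\bigr).
\end{equation}

\section{A convex duality}\label{sec-dual}
This section applies to both path spaces.
The following conditions are implied by \citet[Assumption 3.1]{jiang}.

\begin{asmp}\label{asmp-dual}
\leavevmode
\begin{enumerate}[label=(\roman*)]
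\item \(L:\bbR^*\to\bbR^*\) is convex and non-decreasing, with \(L(0)=0\) and \(L(\infty)=\infty\).
\item \(c:\cX\times\cX\to[0,\infty]\) vanishes on the diagonal, and \(-c\) is u.s.a.
\item \(f:\cX\to\bbR\) is u.s.a.\ and \(\mu\)-integrable.
\end{enumerate}
\end{asmp}

We call \(L\) \emph{degenerate} if it is infinite on \((0,\infty)\), which corresponds to a ball of radius zero.
Put
\begin{equation*}
h(x,y)=f^-(y)+c(x,y),\qquad \cA=\{\pi\in\Pic(\mu,*):E_\pi[h]<\infty\},
\end{equation*}
and, for \(\lambda\geq0\),
\begin{equation}\label{eqn-U}
U(\lambda)=\sup_{\pi\in\cA}E_\pi[f(Y)-\lambda c(X,Y)].
\end{equation}
Equivalently, the supremum runs over all of \(\Pic(\mu,*)\), with couplings of infinite expected cost counting as \(-\infty\), as they do in the proofs of \citet{jiang}.
The set \(\cA\) is convex and contains the diagonal coupling.
In particular, both \(V\) and \(U(\lambda)\) are at least \(E_\mu[f]\).

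\begin{prop}\label{prop-dual}
Under Assumption~\ref{asmp-dual}, we have \(V\leq L^*(\lambda)+U(\lambda)\) for every \(\lambda\geq0\).
If \(L\) is not degenerate, equality holds for some \(\lambda\geq 0\).
\end{prop}

\begin{rmk}\label{rmk-zero}
If \(L\) is degenerate and lower semicontinuous, then \(L^*\) is non-increasing with infimum \(-L(0)=0\).
The right-hand side of \eqref{eqn-dual} is then \(\lim_{\lambda\to\infty}U(\lambda)\), which can exceed \(V\).
An example from \citet{zyg} is \(N=0\), \(\cX=\bbR\), \(\mu=\delta_0\), \(c(x,y)=|x-y|\) and \(f=\one_{\bbR\setminus\{0\}}\), where \(V=0\) and \(U\equiv1\).
\end{rmk}

\begin{proof}[Proof of Proposition~\ref{prop-dual}]
\emph{Step 1.}
Let \(\nu\) satisfy \(E_\nu[f]-L(\delta)>-\infty\), where \(\delta=\Tc(\mu,\nu)\).
Then \(E_\nu[f^-]\) and \(\delta\) are finite, so almost optimal couplings for \(\Tc(\mu,\nu)\) belong to \(\cA\).
Hence \(E_\nu[f]-\lambda\delta\leq U(\lambda)\).
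Adding \(\lambda\delta-L(\delta)\leq L^*(\lambda)\) proves the inequality.

\emph{Step 2.}
For the equality we may assume \(V<\infty\).
The set
\begin{equation*}
K=\bigl\{(E_\pi[c]-\delta,\,r)\in\bbR^2:\ \pi\in\cA,\ L(\delta)<\infty,\ r\leq E_\pi[f(Y)]-L(\delta)\bigr\}
\end{equation*}
is convex, because \(\cA\) and \(L\) are.
It does not meet the quadrant \((-\infty,0)\times(V,\infty)\), because \(E_\pi[c]<\delta\) implies \(L(\Tc(\mu,\nu))\leq L(\delta)\) for the second marginal \(\nu\) of \(\pi\).
A line separating \(K\) from this quadrant gives \(\theta,\lambda\geq0\), not both zero, such that
\begin{equation*}
\theta r-\lambda t\leq\theta V\qquad\text{for all }(t,r)\in K.
\end{equation*}
The diagonal coupling and a \(\delta>0\) with \(L(\delta)<\infty\) give a point of \(K\) with \(t<0\).
Thus \(\theta>0\), and we normalize \(\theta=1\).
The last display now says that
\begin{equation*}
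E_\pi[f(Y)-\lambda c(X,Y)]+\lambda\delta-L(\delta)\leq V\qquad\text{whenever }\pi\in\cA\text{ and }L(\delta)<\infty.
\end{equation*}
Taking suprema over \(\pi\) and \(\delta\), we get \(U(\lambda)+L^*(\lambda)\leq V\).
\end{proof}

\section{Discrete-time results}\label{sec-disc}
Let \(\cX=\cX_0\times\dots\times\cX_N\), write \(x_{0:n}=(x_0,\dots,x_n)\), and fix Borel versions \(\mu_{x_{0:n-1}}(\mathrm{d}x_n)\) of the conditional laws of \(\mu\).
For \(n=0\) this means the first marginal \(\mu_0\).
A \emph{history} at time \(n\) is a pair \((x_{0:n},y_{0:n})\); at time \(-1\) there is only the empty history.
For a u.s.a.\ function \(g\) on \(\cX\times\cX\), set \(R_Ng=g\) and
\begin{equation}\label{eqn-R}
R_{n-1}g(x_{0:n-1},y_{0:n-1})=\int\sup_{y_n\in\cX_n}R_ng(x_{0:n},y_{0:n})\,\mu_{x_{0:n-1}}(\mathrm{d}x_n),\qquad n=N,\dots,0.
\end{equation}
These functions are u.s.a.\ by Proposition~\ref{prop-usa}(i), and \(R_{-1}g\) is a number in \([-\infty,\infty]\).
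Each \(R_n\) is monotone, is positively homogeneous, and commutes with adding constants.

We call a history at time \(n\) \emph{viable} if \(h_n:=-R_n(-h)\) is finite there.
One may think of \(h_n\) as the least conditional expectation of \(f^-+c\) that a continuation can achieve.

\begin{thm}\label{thm-disc}
Let Assumption~\ref{asmp-dual} hold, and let \(L\) be non-degenerate.
Then
\begin{equation*}
V=\min_{\lambda\geq0}\{L^*(\lambda)+U(\lambda)\},
\end{equation*}
and for every \(\lambda\geq0\),
\begin{equation}\label{eqn-nested}
U(\lambda)=\int\sup_{y_0}\Bigl\{\cdots\int\sup_{y_N}\{f(y)-\lambda c(x,y)\}\,\mu_{x_{0:N-1}}(\mathrm{d}x_N)\cdots\Bigr\}\,\mu_0(\mathrm{d}x_0).
\end{equation}
Here \(y_n\) ranges over the points of \(\cX_n\) for which \((x_{0:n},y_{0:n})\) is viable, and \(\sup\emptyset=-\infty\).
\end{thm}

\begin{proof}
In view of Proposition~\ref{prop-dual}, only \eqref{eqn-nested} needs a proof.

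\emph{Step 1.}
We show that, if \(g\) is u.s.a.\ and bounded above, then
\begin{equation}\label{eqn-bdd}
\sup_{\pi\in\Pic(\mu,*)}E_\pi[g]=R_{-1}g.
\end{equation}
Let \(\pi\) be causal.
By \eqref{eqn-H}, the conditional law of \(X_n\) given \((X_{0:n-1},Y_{0:n-1})\) is \(\mu_{X_{0:n-1}}\).
All integrands being bounded above, Fubini's theorem gives
\begin{equation}\label{eqn-chain}
E_\pi[R_ng]\leq E_\pi\Bigl[\sup_{y_n}R_ng(X_{0:n},Y_{0:n-1},y_n)\Bigr]=E_\pi[R_{n-1}g],\qquad n=0,\dots,N.
\end{equation}
Hence \(E_\pi[g]\leq R_{-1}g\).
Conversely, fix \(\varepsilon>0\) and let \(X\) have law \(\mu\).
Define successively \(Y_n=s_n(X_{0:n},Y_{0:n-1})\), where \(s_n\) is given by Proposition~\ref{prop-usa}(ii) for the function \(R_ng\) and the law of \((X_{0:n},Y_{0:n-1})\).
Then \(Y\) is an adapted Borel function of \(X\), so the law \(\pi\) of \((X,Y)\) is causal.
For this \(\pi\), each inequality in \eqref{eqn-chain} loses at most \(\varepsilon\).
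Thus \(E_\pi[g]\geq R_{-1}g-(N+1)\varepsilon\), and \eqref{eqn-bdd} follows.

\emph{Step 2.}
We apply this to \(g^m(x,y)=\min\{f(y),m\}-(\lambda+1/m)c(x,y)\) for \(m\geq1\).
These functions increase with \(m\) and satisfy
\begin{equation}\label{eqn-sandwich}
-(\lambda+1)h\leq g^m\leq m-h/m.
\end{equation}
So \(E_\pi[g^m]=-\infty\) for causal \(\pi\notin\cA\), while \(E_\pi[g^m]\uparrow E_\pi[f(Y)-\lambda c(X,Y)]\) for \(\pi\in\cA\).
Put \(G_n=\sup_mR_ng^m\).
Exchanging the suprema over \(m\) and \(\pi\), we obtain \(U(\lambda)=G_{-1}\) from \eqref{eqn-bdd}.

Applying \(R_n\) to \eqref{eqn-sandwich} shows that \(G_n=-\infty\) at non-viable histories, and that \(R_ng^1\) is finite at viable ones.
At a viable history we may therefore let \(m\to\infty\) in \eqref{eqn-R} by monotone convergence, which gives
\begin{equation}\label{eqn-G}
G_{n-1}=\int\sup_{y_n}G_n\,\mu_{x_{0:n-1}}(\mathrm{d}x_n).
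\end{equation}
Finally, \(G_N=f-\lambda c\) at viable histories.
The empty history is viable, since \eqref{eqn-bdd} and the diagonal coupling give \(h_{-1}\leq E_\mu[f^-]\).
Iterating \eqref{eqn-G} yields \eqref{eqn-nested}.
\end{proof}

The proof of the discrete-time duality is now complete.
In \citet[Theorem 4.2]{jiang} the suprema are unrestricted, that is, \(U(\lambda)\) is replaced by \(R_{-1}(f-\lambda c)\).
The rest of this section compares the two versions.
We read \(f-\lambda c\) as \(-\infty\) on \(\{c=\infty\}\), also for \(\lambda=0\).

\begin{cor}\label{cor-disc}
The suprema in \eqref{eqn-nested} may be taken over all of \(\cX_n\) provided that, for \(0\leq n<N\), for \(\mu\)-a.e.\ \(x_{0:n}\) and for all \(y_{0:n}\),
\begin{equation}\label{eqn-cond}
h_n(x_{0:n},y_{0:n})<\infty\quad\text{or}\quad R_n(f-\lambda c)(x_{0:n},y_{0:n})=-\infty.
\end{equation}
This holds in each of the following cases:
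\begin{enumerate}[label=(\alph*)]
\item \(c(x,y)\leq c_1(x)+c_2(y)\), where \(c_1\geq0\) is Borel and \(\mu\)-integrable and \(c_2\) is finite;
\item \(f\) is bounded above and \(\lambda>0\);
\item \(N=0\).
\end{enumerate}
\end{cor}

Case (a) asks nothing more of \(f\).
It covers all costs of polynomial growth of order \(p\), as in \citet[Assumption 4.1]{jiang}, when \(\mu\) has a finite \(p\)-th moment.

\begin{proof}
We claim that \(G_n=R_n(f-\lambda c)\) for a.e.\ \(x_{0:n}\) and all \(y_{0:n}\).
This is clear for \(n=N\).
Almost every section of a null set is null, so the claim passes from \(n\) to \(n-1\), by \eqref{eqn-G} at viable histories and by \eqref{eqn-cond} at the others.
For \(n=-1\) it is the first assertion.

In case (a), extend \(y_{0:n}\) to any fixed path \(y\).
Then \(h_n\leq f^-(y)+c_2(y)+E_\mu[c_1\mid\cF_n]\), and the last term is finite outside a null set that does not depend on \(y\).
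In case (b), apply \(R_n\) to \(f-\lambda c\leq\max\{\sup f,0\}-\min\{\lambda,1\}h\).
In case (c) there is nothing to check.
\end{proof}

\begin{exam}\label{exam-disc}
The unrestricted formula does not follow from Assumption~\ref{asmp-dual} alone, even when \(c\) is a metric and \(f\) is continuous.
Let \(N=1\), \(\cX_0=\{0,1\}\) and \(\cX_1=\{1,2,\dots\}\).
Under \(\mu\), let \(X_0=0\) and \(E_\mu[X_1]=\infty\).
Take
\begin{equation*}
c(x,y)=(x_1+y_1)\one_{\{x\neq y\}},\qquad f(y)=y_0y_1^2.
\end{equation*}
Under a causal coupling \(Y_0\) is independent of \(X_1\), and \(c\geq X_1\) on \(\{Y_0=1\}\).
A finite expected cost thus forces \(Y_0=0\) a.s., and \(V=0\) for every \(L\).
However, the choice \(y_0=1\) gives \(R_{-1}(f-\lambda c)=\infty\) for every \(\lambda\).
This choice is not viable, and \eqref{eqn-nested} returns the correct value \(U\equiv0\).
\end{exam}

\begin{rmk}
For the linear penalty \(L(\delta)=\lambda\delta\), the conjugate vanishes at \(\lambda\) and is infinite elsewhere, so \(V=U(\lambda)\).
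Hence, for given \((\mu,f,c)\), the unrestricted duality formula holds for all non-degenerate penalties if and only if the two recursions give the same value for all \(\lambda\).
In that case it coincides with Theorem~\ref{thm-disc}.
\end{rmk}

\section{Continuous-time results}\label{sec-cont}
Let \(\cX=C_0([0,T];\bbR^d)\).
The cost is \(c(x,y)=\int_0^T|u(t)|^2\md t\) if \(y-x=\int_0^\cdot u(t)\md t\), and \(c(x,y)=\infty\) if \(y-x\) is not absolutely continuous.
It is lower semicontinuous, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eqn-CS}
\|y-x\|_\infty^2\leq T\,c(x,y).
\end{equation}
The reference model \(\mu\) is the law of a solution, possibly weak, of
\begin{equation}\label{eqn-sde}
X(t)=\int_0^tb(s,X)\md s+\int_0^t\sigma(s,X)\md B(s),
\end{equation}
where \(B\) is a Brownian motion and \(b,\sigma\) are Borel and non-anticipative.
We write \(a=\sigma\sigma^\intercal\) and \(\bar\nabla=\nabla_x+\nabla_y\).
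The constant \(C\) may change from line to line.

\begin{asmp}\label{asmp-cont}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \(L\) is lower semicontinuous and satisfies Assumption~\ref{asmp-dual}(i). It may be degenerate.
\item \(f\) is continuous, and \(|f(x)|\leq C(1+\|x\|_\infty^2)\).
\item \(E_\mu[\|X\|_\infty^2]<\infty\).
\end{enumerate}
\end{asmp}

These conditions imply Assumption~\ref{asmp-dual}.
By \eqref{eqn-CS}, the set \(\cA\) consists of all causal couplings with finite expected cost.

\begin{thm}\label{thm-cont}
Under Assumption~\ref{asmp-cont}, we have \(V=\inf_{\lambda\geq0}\{L^*(\lambda)+U(\lambda)\}\).
Moreover, let \(\lambda>0\), and let \(W(t,x,y)\) be a \(C_b^{1,2}\) solution of
\begin{equation}\label{eqn-hjb}
\cD W+b(t,x)\cdot\bar\nabla W+\frac12\tr\bigl(a(t,x)\bar\nabla^2W\bigr)+\frac1{4\lambda}|\nabla_yW|^2=0,\qquad W(T,x,y)=f(y).
\end{equation}
Suppose that, as functions of \((x,y)\) and uniformly in \(t\), \(W\) has quadratic growth and \(\nabla_yW\) is Lipschitz with linear growth.
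Then
\begin{equation*}
U(\lambda)=W(0,0,0),
\end{equation*}
and the supremum in \eqref{eqn-U} is attained by exactly one coupling, which is induced by an adapted map.
\end{thm}

\begin{proof}
\emph{Step 1.}
Put \(v=\nabla_yW/(2\lambda)\), and let \(\pi\in\cA\).
Under \(\pi\) we have \(Y=X+\int_0^\cdot u(t)\md t\), where \(u\) is \((\cG_t)\)-progressive as an a.e.\ limit of left difference quotients of \(Y-X\).
We claim that
\begin{equation}\label{eqn-square}
E_\pi[f(Y)-\lambda c(X,Y)]=W(0,0,0)-\lambda E_\pi\Bigl[\int_0^T|u(t)-v(t,X,Y)|^2\md t\Bigr].
\end{equation}

Under \(\mu\), the process \(M=X-\int_0^\cdot b(t,X)\md t\) is a continuous local martingale with \(\mathrm{d}\langle M\rangle=a\md t\).
Let \(\tau_k=\inf\{t:|M(t)|\geq k\}\wedge T\).
Taking \(\xi=M(\tau_k)\) in \eqref{eqn-H} gives \(E_\pi[M(\tau_k)\mid\cG_t]=M(t\wedge\tau_k)\).
So under \(\pi\), \(M\) is a local martingale for \((\cG_t)\) and, being continuous, for its usual augmentation.
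Its quadratic variation depends only on its paths and is unchanged.
Thus \((X,Y)\) is a continuous semimartingale with
\begin{equation*}
\mathrm{d}X=b\md t+\mathrm{d}M,\qquad \mathrm{d}Y=(b+u)\md t+\mathrm{d}M.
\end{equation*}
By \eqref{eqn-ito} and \eqref{eqn-hjb}, the drift of \(W(t,X,Y)\) is
\begin{equation*}
u\cdot\nabla_yW-\frac1{4\lambda}|\nabla_yW|^2=\lambda|u|^2-\lambda|u-v|^2.
\end{equation*}
Therefore
\begin{equation*}
S(t)=W(t,X,Y)-\lambda\int_0^t|u|^2\md s+\lambda\int_0^t|u-v|^2\md s
\end{equation*}
is a local martingale on \([0,T)\), and \(S(t)\to S(T)\) as \(t\uparrow T\) by the left continuity of \(W\).
By \eqref{eqn-CS} and the growth conditions, \(\sup_t|S(t)|\leq C(1+\|X\|_\infty^2+c(X,Y))\), which is integrable.
Dominated convergence gives \(E_\pi[S(T)]=S(0)\), and this is \eqref{eqn-square}.

\emph{Step 2.}
The last term of \eqref{eqn-square} vanishes if and only if \((X,Y)\) almost surely satisfies
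\begin{equation*}
y(t)=x(t)+\int_0^tv(s,x,y)\md s,\qquad t\in[0,T].
\end{equation*}
The functional \(v\) is non-anticipative and Lipschitz with linear growth.
By Picard iteration and Gronwall's inequality, this equation has a unique solution \(y=\Phi(x)\) for each \(x\in\cX\), the map \(\Phi\) is continuous and adapted, and \(\|\Phi(x)\|_\infty\leq C(1+\|x\|_\infty)\).
Hence \(c(x,\Phi(x))\leq C(1+\|x\|_\infty^2)\), and \((\mathrm{Id},\Phi)_\#\mu\) belongs to \(\cA\).
By \eqref{eqn-square} it is the only maximizer, and \(U(\lambda)=W(0,0,0)\).

\emph{Step 3.}
For non-degenerate \(L\), the duality is Proposition~\ref{prop-dual}.
For degenerate \(L\), by that proposition and Remark~\ref{rmk-zero}, it suffices to show that \(\lim_{\lambda\to\infty}U(\lambda)\leq E_\mu[f]\).
By \eqref{eqn-CS},
\begin{equation*}
U(\lambda)\leq E_\mu[f_\lambda],\qquad\text{where}\quad f_\lambda(x)=\sup_{y\in\cX}\{f(y)-\lambda T^{-1}\|y-x\|_\infty^2\}.
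\end{equation*}
Since \(f\) is continuous with quadratic growth, \(f_\lambda\downarrow f\) as \(\lambda\to\infty\), and \(f_\lambda(x)\leq C(1+\|x\|_\infty^2)\) for large \(\lambda\).
Monotone convergence finishes the proof.
\end{proof}

\begin{rmk}
For \(\lambda=0\) equation \eqref{eqn-hjb} has no meaning, and \(U(0)=\sup f\).
To see this, take a smooth \(z\in\cX\) and put \(Y^\varepsilon(t)=z(t)+X(t)-\varepsilon^{-1}\int_{(t-\varepsilon)^+}^tX(s)\md s\).
The law of \((X,Y^\varepsilon)\) belongs to \(\cA\), and \(E_\mu[f(Y^\varepsilon)]\to f(z)\) as \(\varepsilon\downarrow0\) by dominated convergence.
\end{rmk}

\begin{exam}\label{exam-cont}
The quadratic growth of \(W\) and the second moment of \(\mu\) are not listed in \citet[Theorem 5.1]{jiang}, but neither can be omitted.
In both examples below, \(d=1\), \(b=0\), and \eqref{eqn-sde} has a unique strong solution whose marginals at positive times have no atoms.
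\begin{enumerate}[label=(\roman*)]
\item Let \(\sigma=1\) and \(f=0\), so that \(U\equiv0\).
By \citet{tychonoff}, there is a smooth solution of \(\partial_tw=\frac12\partial_z^2w\) with \(w(0,\cdot)=0\) and \(w(t,0)=e^{-1/t^2}\) for \(t>0\).
Then \(W(t,x,y)=w(T-t,x(t))\) is a \(C_b^{1,2}\) solution of \eqref{eqn-hjb} with \(\nabla_yW=0\), but \(W(0,0,0)>0\).
\item Let \(\sigma(t,x)=(1+x(t))^2\) and \(f(y)=y(T)\).
Then \(1+X\) is the reciprocal of a three-dimensional Bessel process.
It is a positive strict local martingale, and \(-1<E_\mu[X(T)]<0\).
The functional \(W(t,x,y)=y(t)+(T-t)/(4\lambda)\) satisfies all the conditions imposed on \(W\) in Theorem~\ref{thm-cont}.
Yet maximizing \(u-\lambda u^2\) pointwise gives \(U(\lambda)=E_\mu[X(T)]+T/(4\lambda)<W(0,0,0)\).
\end{enumerate}
\end{exam}

\end{document}
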